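# Tame pro-$p$ Galois groups ramified at one prime: exact densities and finiteness beyond powerful groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a number field of unit rank $r$ with nontrivial cyclic $p$-class group, and let $G_{\mathfrak q}$ be the Galois group of its maximal pro-$p$ extension unramified outside a prime $\mathfrak q\nmid p$. Among the primes that split in the unramified extension of degree $p$ and for which $G_{\mathfrak q}$ is not cyclic, Lee and Lim bounded the proportion with $G_{\mathfrak q}$ infinite by $p^{-\max(r-1,1)}$, for odd $p$ and with some fields excluded. We prove the bound $p^{-r-1}$ for all $p$ and $F$. For odd $p$ this is the exact proportion for which $G_{\mathfrak q}$ is not powerful. A finiteness criterion that applies to non-powerful groups gives the bounds $2\cdot3^{-2r}$ for $p=3$ and $5\cdot2^{-3r}$ for $p=2$. We also treat every field with a finite $p$-class field tower, and we prove a lower bound.

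## 1. Introduction

Let $p$ be a prime and $F$ a number field of unit rank $r$. Put $e=[F(\mu_p):F]$, and put $\delta=1$ if $e=1$ and $\delta=0$ otherwise. Throughout, $\mathfrak q$ is a prime of $F$ not above $p$, and $G_{\mathfrak q}$ is the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $\mathfrak q$. An unramified real place is required to stay real.

Let $L/F$ be the $p$-class field tower and $\Gamma=\operatorname{Gal}(L/F)$. We write $d(\cdot)$ and $\rho(\cdot)$ for generator and relation ranks, and $D,\overline D,\underline D$ for Dirichlet density and its upper and lower versions. We study the set
$$\mathfrak M'=\{\mathfrak q: G_{\mathfrak q}\text{ is infinite}\}.$$

Suppose that the $p$-class group of $F$ is cyclic of order $h>1$. Then so is $\Gamma$. Let $F_1/F$ be the unramified cyclic extension of degree $p$, and put
$$\mathfrak M=\{\mathfrak q:\ \mathfrak q\text{ splits in }F_1\text{ and }d(G_{\mathfrak q})=2\}.$$
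We will see that $\mathfrak M'\subseteq\mathfrak M$ and $D(\mathfrak M)=1/(ep^{r+2})$.

### Previous results

Lee and Lim [LL, Theorem 1.2] give the bound
$$\overline D(\mathfrak M')/D(\mathfrak M)\le p^{-\max(r-1,1)}$$
for odd $p$. For $p=3$ they exclude the quartic fields containing $\mu_3$. Their method is to show that $G_{\mathfrak q}$ is usually *powerful*, meaning that $G_{\mathfrak q}/G_{\mathfrak q}^p$ is abelian.

To my knowledge this is the best previous bound. The later work of Liu and Xing [LX] treats imaginary quadratic fields, including $p=2$, but its one-prime theorems concern primes that do not split in the tower. In the opposite direction, Hajir and Maire [HM] construct infinite tame groups with few ramified primes by applying the Golod–Shafarevich theorem to an open subgroup.

### New results

**Theorem A.** *Let $p$ be any prime and $F$ any number field with nontrivial cyclic $p$-class group.*

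1. *If $p$ is odd, there is a Galois extension of $F$ of degree $ep^{2r+3}$ in which $\mathfrak q$ splits completely if and only if $G_{\mathfrak q}$ is not powerful. These primes have relative density exactly $p^{-r-1}$ in $\mathfrak M$.*
2. *For every $p$, we have $\overline D(\mathfrak M')/D(\mathfrak M)\le p^{-r-1}$.*
3. *This ratio is also at most $2\cdot3^{-2r}$ if $p=3$, and at most $5\cdot2^{-3r}$ if $p=2$.*

The bounds compare as follows.

| | Lee–Lim | Theorem A |
|---|---|---|
| $p\ge5$ | $p^{-\max(r-1,1)}$ | $p^{-r-1}$ |
| $p=3$ | $3^{-\max(r-1,1)}$, with exceptions | $\min(3^{-r-1},\,2\cdot3^{-2r})$ |
| $p=2$ | none | $\min(2^{-r-1},\,5\cdot2^{-3r})$ |

Part (2) gains a factor $p^2$ for $r\ge2$ and a factor $p$ for $r=1$. For $r=0$ it agrees with the bound stated in [LL], although the proof in the arXiv version treats only $r\ge1$.

Part (1) shows that, for odd $p$, powerfulness cannot give more than (2). Part (3) passes this limit. For example, if $p=3$ and $r\ge2$, then $G_{\mathfrak q}$ is finite for a proportion at least $1-6\cdot3^{-r}$ of the primes for which it is not powerful.

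The next theorem removes the cyclicity hypothesis. Finiteness of $\Gamma$ is necessary, since $\Gamma$ is a quotient of every $G_{\mathfrak q}$.

**Theorem B.** *Suppose that $\Gamma$ is finite and nontrivial. Put $d=d(\Gamma)$, $\rho=\rho(\Gamma)$ and $\mathfrak R=\{\mathfrak q:d(G_{\mathfrak q})=d+1\}$. Then*
$$\frac{\overline D(\mathfrak M'\cap\mathfrak R)}{D(\mathfrak R)}<p^{\rho-r},\qquad \overline D(\mathfrak M')\le\frac{p^d-1}{e(p-1)}\,p^{2(\rho-d-r)-1}.$$

Finally, the upper bound in Theorem A cannot in general be replaced by zero.

**Theorem C.** *Suppose that the $p$-class group of $F$ is cyclic of order $h\ge4(r+2)$. Then*
$$\underline D(\mathfrak M')/D(\mathfrak M)\ge p^{-8(r+2)^2\log(2r+4)}.$$

Positivity alone follows from the method of [HM]. The new point is that the bound is independent of $h$. In particular, for fixed $r$ and all $p\ge4r+8$, the proportion of infinite groups lies between two fixed powers of $p$. All results are unconditional. We do not determine the density of $\mathfrak M'$, or prove that it exists.

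## 2. Quotients of ray class groups

Assume that $\Gamma$ is finite and nontrivial. Put $u=r+1$, the number of archimedean places of $F$. Let $\mathcal G_M$ denote the absolute Galois group of a field $M$, let $\mathcal G=\mathcal G_F$, and let $\kappa:\mathcal G\to\mathbb Z_p^\times$ be the cyclotomic character.

For each $\mathfrak q$, fix a decomposition group in $\mathcal G$. In it fix a Frobenius lift $\phi_{\mathfrak q}$ and an inertia element $\tau_{\mathfrak q}$ generating the maximal pro-$p$ quotient of inertia. Put
$$N_{\mathfrak q}=\ker(G_{\mathfrak q}\to\Gamma),\qquad X_{\mathfrak q}=N_{\mathfrak q}^{\rm ab}.$$
Thus $X_{\mathfrak q}$ is the $p$-part of the ray class group of $L$ modulo $\mathfrak q\mathcal O_L$. The group $N_{\mathfrak q}$ is the closed normal subgroup generated by $\tau_{\mathfrak q}$, so $\tau_{\mathfrak q}$ generates $X_{\mathfrak q}$ as a $\mathbb Z_p[\Gamma]$-module.

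By class field theory, every open subgroup of $G_{\mathfrak q}$ has finite abelianization. Burnside's basis theorem therefore gives
$$\mathfrak q\in\mathfrak M'\ \Longrightarrow\ X_{\mathfrak q}\text{ is not a cyclic group}.\tag{1}$$
In this section we estimate how often $X_{\mathfrak q}$ has a given quotient.

### Duality

Let $A$ be a nonzero finite commutative quotient ring of $\mathbb Z_p[\Gamma]$, viewed as a $\mathcal G$-module. It is a local ring with residue field $\mathbb F_p$. The dual $A^*=\operatorname{Hom}(A,\bar F^\times)$ is a faithful $A$-module, on which $\mathcal G$ acts through
$$\theta:\mathcal G\to A^\times,\qquad \theta(g)=\kappa(g)\bar g^{-1}.$$
Here $\bar g$ is the image of $g$ in $A$. Note that $\theta(\mathcal G)$ generates the ring $A$. Let $K$ be the fixed field of $\ker\theta$, and let $\Delta=\operatorname{Gal}(K/F)\subseteq A^\times$.

Put $\mathcal L_v=H^1_{\rm ur}(F_v,A)$ at finite places and $\mathcal L_v=0$ at infinite places. Since $L$ has no nontrivial unramified abelian $p$-extension, the Selmer group defined by these conditions is $H^1(\Gamma,A)$. Let $\mathcal S\subseteq H^1(F,A^*)$ be the dual Selmer group, defined by the annihilators $\mathcal L_v^\perp$ under local duality. It is an $A$-module, and $\mathcal L_{\mathfrak q}^\perp=H^1_{\rm ur}(F_{\mathfrak q},A^*)$.

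We use two standard forms of global duality. The first is the Greenberg–Wiles formula [NSW, 8.7.9]:
$$\frac{|H^1(\Gamma,A)|}{|\mathcal S|}=\frac{|H^0(F,A)|}{|H^0(F,A^*)|}\prod_v\frac{|\mathcal L_v|}{|H^0(F_v,A)|}.$$
Each finite place contributes $1$ and each infinite place contributes $|A|^{-1}$. Hence
$$|\mathcal S|=|A|^u\,\frac{|H^1(\Gamma,A)|\,|H^0(\Delta,A^*)|}{|H^0(\Gamma,A)|}.\tag{2}$$

The second is Poitou–Tate duality in the following form [MR, Theorem 2.3.4].

**(PT)** Let $S$ be a finite set of primes not above $p$. Take the classes of $H^1(F,A)$ that satisfy $\mathcal L_v$ for all $v\notin S$. Their image in $\bigoplus_{\mathfrak q\in S}H^1(F_{\mathfrak q},A)/\mathcal L_{\mathfrak q}$ is the exact annihilator of the image of $\mathcal S$ in the dual group $\bigoplus_{\mathfrak q\in S}\mathcal L_{\mathfrak q}^\perp$.

Frobenius acts on tame inertia through $\kappa$. Evaluation at $\tau_{\mathfrak q}$ therefore gives
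$$H^1(F_{\mathfrak q},A)/\mathcal L_{\mathfrak q}\cong\{a\in A:\theta(\phi_{\mathfrak q})a=a\}.\tag{3}$$
This ideal contains a unit exactly when $\mathfrak q$ splits completely in $K$.

### Governing fields

Each $s\in\mathcal S$ restricts to a $\mathcal G$-equivariant homomorphism $\mathcal G_K\to A^*$. This restriction is trivial exactly when $s$ belongs to
$$\mathcal S_0=\mathcal S\cap H^1(\Delta,A^*).$$
For an $A$-submodule $\mathcal S'\subseteq\mathcal S$, let $K(\mathcal S')$ be the extension of $K$ cut out by the restrictions of its elements. It is Galois over $F$. A prime $\mathfrak q$ splits completely in it if and only if $\mathfrak q$ splits completely in $K$ and every $s\in\mathcal S'$ is locally trivial at $\mathfrak q$. Put $K_A=K(\mathcal S)$.

**Lemma 2.1.** $[K(\mathcal S'):K]=|\mathcal S'/(\mathcal S'\cap\mathcal S_0)|$.

*Proof.* Consider the pairing $\mathcal G_K\times\mathcal S'\to\bar F^\times$ given by $(g,s)\mapsto s(g)(1)$. Since $(as)(g)(1)=s(g)(a)$, its left kernel is $\mathcal G_{K(\mathcal S')}$.

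For each $s$, the group $s(\mathcal G_K)$ is $\mathcal G$-stable, so it is an $A$-submodule of $A^*$. If all its elements are trivial on $1$, they are therefore trivial on $A$. So the right kernel is $\mathcal S'\cap\mathcal S_0$. ∎

**Proposition 2.2.** *A prime $\mathfrak q$ splits completely in $K_A$ if and only if there is a cocycle $c:G_{\mathfrak q}\to A$ with $c(\tau_{\mathfrak q})=1$.*

*Proof.* By (3), either condition implies that $\mathfrak q$ splits completely in $K$. Assume this. The classes satisfying $\mathcal L_v$ away from $\mathfrak q$ form $H^1(G_{\mathfrak q},A)$, and their image under (3) is an ideal of $A$. By (PT), this ideal is all of $A$ exactly when $\mathcal S$ is locally trivial at $\mathfrak q$. ∎

For $A=\mathbb F_p$ this is the one-prime case of the Gras–Munnier theorem, for which a proof by global duality is given in [HMR]. In that case $\mathcal S_0=0$, and we obtain
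$$d(G_{\mathfrak q})=d(\Gamma)+1\iff\mathfrak q\text{ splits completely in }K_{\mathbb F_p},\qquad [K_{\mathbb F_p}:F]=ep^{r+d(\Gamma)+\delta}.\tag{4}$$

Proposition 2.2 detects the quotients $A\rtimes\Gamma$ of $G_{\mathfrak q}$. To handle nonsplit extensions as well, we use the exact sequence of $A$-modules
$$H^1(F,A)\longrightarrow\operatorname{Hom}(\mathcal G_L,A)^\Gamma\xrightarrow{\ \rm tg\ }H^2(\Gamma,A).$$
For an $A$-submodule $E\subseteq H^2(\Gamma,A)$, let $P(A,E)$ be the set of $\mathfrak q$ for which there is a $\Gamma$-equivariant surjection $f:X_{\mathfrak q}\to A$ with $\operatorname{tg}(f)\in E$. Put
$$P(A)=P(A,H^2(\Gamma,A)),\qquad \omega(A)=\frac{|H^1(\Delta,A^*)|}{|\Delta|\,|H^0(\Delta,A^*)|}.$$

**Proposition 2.3.** *Every prime of $P(A,E)$ splits completely in $K$, and*
$$\overline D(P(A,E))\le\frac{|E|}{[K_A:F]}\le\frac{|E|\,|H^0(\Gamma,A)|}{|H^1(\Gamma,A)|}\cdot\frac{\omega(A)}{|A|^u}.$$

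*Proof.* For each $\mathfrak q\in P(A,E)$ choose a surjection $f_{\mathfrak q}$ as in the definition. The element $f_{\mathfrak q}(\tau_{\mathfrak q})$ is a unit, so we may rescale to make it $1$. Equivariance gives $\theta(\phi_{\mathfrak q})=1$, which is the first assertion.

Let $S\subseteq P(A,E)$ be finite. The map
$$A^S\to E,\qquad(a_{\mathfrak q})\mapsto\operatorname{tg}\Big(\sum_{\mathfrak q} a_{\mathfrak q}f_{\mathfrak q}\Big)$$
has kernel of index at most $|E|$. For $(a_{\mathfrak q})$ in the kernel, $\sum a_{\mathfrak q}f_{\mathfrak q}$ is the restriction of a class $c\in H^1(F,A)$. All inertia groups, including the archimedean ones, lie in $\mathcal G_L$. Hence $c$ satisfies $\mathcal L_v$ outside $S$, and $c(\tau_{\mathfrak q})=a_{\mathfrak q}$ for $\mathfrak q\in S$. By (PT), the image of $\mathcal S$ in $\bigoplus_{\mathfrak q\in S}\mathcal L_{\mathfrak q}^\perp$ has order at most $|E|$.

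Let $\mathcal S'\subseteq\mathcal S$ be the submodule of classes that are locally trivial at every prime of $P(A,E)$. Since $\mathcal S$ is finite, finitely many of these primes suffice to define $\mathcal S'$. Thus $[\mathcal S:\mathcal S']\le|E|$.

Every prime of $P(A,E)$ splits completely in $K(\mathcal S')$. By Lemma 2.1, this field has degree at least $[K_A:F]/|E|$ over $F$. Chebotarev's theorem gives the first inequality. The second follows from (2) and $[K_A:F]=|\Delta||\mathcal S|/|\mathcal S_0|$. ∎

For a nonzero character $\chi:\Gamma\to\mathbb F_p$, let $Y_\chi$ be the ring $\mathbb F_p[T]/(T^2)$, with $g\in\Gamma$ mapping to $1+\chi(g)T$. For $A=Y_\chi$, the field $K$ is the compositum of $F(\mu_p)$ and the fixed field of $\ker\chi$, and $|\Delta|=ep$.

**Lemma 2.4.** *Suppose that the image of $\Gamma$ in $A^\times$ is cyclic, and that some $Y_\chi$ is a quotient of $A$. Then $\omega(A)\le1/(ep)$. For $p=2$ we have $\omega(Y_\chi)=1/4$.*

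*Proof.* The quotient $Y_\chi$ shows that $|\Delta|\ge ep$. If $e>1$, there is $g\in\Delta$ such that $g-1$ is a unit of $A$. As $\Delta$ is abelian, $g-1$ kills its cohomology. Both cohomology groups therefore vanish, and the bound follows.

Suppose $e=1$. Then $\Delta$ is a $p$-group, so $|H^0(\Delta,A^*)|\ge p$. It suffices to prove $|H^1(\Delta,A^*)|\le|\Delta|$.

First, if a finite $p$-group $Q$ acts on a finite cyclic group $C$, then $|H^1(Q,C)|\le|Q|$. For $|Q|=p$, the group $H^1(Q,C)$ is cyclic and killed by $p$. The general case follows by inflation–restriction and induction.

Now choose $\tilde\sigma\in\mathcal G$ whose image generates the image of $\Gamma$ in $A^\times$, and put $g=\theta(\tilde\sigma)$. Then $g$ generates the ring $A$. So $A/(g-1)A$ is a cyclic group, and so is its dual $C=(A^*)^g$. The Herbrand quotient of a finite module is $1$, whence
$$|H^1(\langle g\rangle,A^*)|=|\hat H^0(\langle g\rangle,A^*)|\le|\langle g\rangle|.$$
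The inequality holds because $\hat H^0$ is a quotient of $C$ killed by $|\langle g\rangle|$. Inflation–restriction gives
$$|H^1(\Delta,A^*)|\le|H^1(\Delta/\langle g\rangle,C)|\cdot|\langle g\rangle|\le|\Delta|.$$

Finally, if $p=2$ and $A=Y_\chi$, then $|\Delta|=2$ and $A^*\cong\mathbb F_2[\Delta]$. Thus $H^1=0$ and $|H^0|=2$. ∎

## 3. A finiteness criterion

**Theorem 3.1.** *Let $N$ be a finitely generated pro-$p$ group with an automorphism $\sigma$ that acts on the Frattini quotient of $N$ as a single unipotent Jordan block. If $|N^{\rm ab}|\le9$, then $N$ is $p$-adic analytic of dimension at most $2$.*

The case $N^{\rm ab}\cong(\mathbb Z/2)^2$ goes back to Taussky [T]. We work with the Zassenhaus filtration, which is also used to study two-generator tower groups in [AP].

We recall the facts needed from [DDMS, Chapters 11–12]. Let $I_N$ be the augmentation ideal of $\mathbb F_p[[N]]$, and let $\gamma_i$ be the lower central series of $N$. The Zassenhaus subgroups are
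$$Z_n=\{g:g-1\in I_N^n\}=\prod_{ip^j\ge n}\gamma_i^{p^j}.$$
The sum $\mathfrak g=\bigoplus Z_n/Z_{n+1}$ is a restricted Lie subalgebra of the associative algebra $\bigoplus I_N^n/I_N^{n+1}$. Its bracket and $p$-th power are induced by commutators and $p$-th powers in $N$. In particular, $[x^p,y]=(\operatorname{ad}x)^py$.

Let $\mathfrak l_n$ be the image of $\gamma_n$ in $\mathfrak g_n$, so that $\mathfrak l_1=\mathfrak g_1$ and $\mathfrak l_{n+1}=[\mathfrak l_n,\mathfrak g_1]$. If homogeneous elements $x_i$ span $\mathfrak l=\bigoplus\mathfrak l_n$, then the elements $x_i^{p^j}$, $j\ge0$, span $\mathfrak g$. This follows from the product formula above and Jacobson's formula for $(x+y)^p$.

Call $\mathfrak g$ *small* if it is spanned by a finite set together with the powers $x^{p^j},y^{p^j}$ of two homogeneous elements $x,y$.

**Lemma 3.2.** *Let $N$ be any finitely generated pro-$p$ group.*

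*(a) If $\mathfrak g$ is small, then $N$ is analytic of dimension at most $2$.*

*(b) If $N$ is analytic of dimension at most $2$ and all its open subgroups have finite abelianization, then $N$ is finite.*

*Proof.* (a) Smallness gives $[N:Z_n]=O(n^2)$. Hence $Z_n=Z_{n+1}$ for some $n$, which implies that $N$ has finite rank [DDMS, Theorem 11.4]. Let $U$ be an open normal uniform subgroup.

Since $N/U$ is a finite $p$-group, $I_N^c\subseteq I_U\mathbb F_p[[N]]$ for some $c$. Thus $I_N^{cn}\subseteq I_U^n\mathbb F_p[[N]]$, and so $Z_{cn}(N)\subseteq Z_n(U)$. As $\gamma_i(U)\subseteq U^{p^{i-1}}$, the product formula gives $Z_{p^j}(U)=U^{p^j}$. Therefore
$$p^{j\dim U}=[U:U^{p^j}]\le[N:Z_{cp^j}]=O(p^{2j}),$$
and $\dim U\le2$.

(b) A nonzero Lie algebra of dimension at most $2$ is not perfect. So a nontrivial uniform group of dimension at most $2$ has infinite abelianization. An open uniform subgroup of $N$ must therefore be trivial. This is the principle used in [LL]. ∎

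*Proof of Theorem 3.1.* If $N^{\rm ab}$ is cyclic, then $N$ is finite. Otherwise $N^{\rm ab}$ has type $(3,3)$, $(2,2)$, $(2,4)$ or $(2,2,2)$. We show that $\mathfrak g$ is small in each case.

For the three types of rank two, choose a basis $a,b$ of $\mathfrak g_1$ with $\sigma a=a+b$ and $\sigma b=b$. We can choose lifts $\tilde a,\tilde b\in N$ with $\tilde b^p\in\gamma_2$. Indeed, the image of $N^{\rm ab}[p]$ in $\mathfrak g_1$ is nonzero and $\sigma$-stable, so it contains $b$.

Put $z=[a,b]$, so that $\sigma z=z$. If $z=0$, then $a,b$ span $\mathfrak l$ and $\mathfrak g$ is small. Assume $z\ne0$. The group $\gamma_2/\gamma_3$ is generated by $\tilde z=[\tilde a,\tilde b]$ and is killed by $p$. Hence
$$\gamma_2\cap Z_3=\gamma_3.\tag{5}$$

**Type $(3,3)$.** All cubes in $N$ lie in $\gamma_2\cap Z_3$. By (5), $a^3,b^3\in\mathfrak l_3=[z,\mathfrak g_1]$. The operator $1+\sigma+\sigma^2=(\sigma-1)^2$ kills $\mathfrak g_1$, and so it kills $\mathfrak l_3$. Applying it to $a^3$ gives
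$$0=a^3+(a+b)^3+(a+2b)^3=2(ab^2+bab+b^2a)=2[z,b].$$
Thus $\mathfrak l_3$ is spanned by $w=[z,a]$. The Jacobi identity gives $[w,b]=[[z,b],a]+[z,z]=0$. Also $[w,a]=[a^3,b]=0$, since $a^3\in\mathbb F_3w$. So $a,b,z,w$ span $\mathfrak l$. As $a^3,b^3\in\mathbb F_3w$, the algebra $\mathfrak g$ is small, using $z$ and $w$.

**Types $(2,2)$ and $(2,4)$.** Here $b^2\in\mathfrak l_2=\mathbb F_2z$. If $b^2=z$, then $[z,b]=0$ and $[z,a]=[b,[b,a]]=[b,z]=0$. So $a,b,b^2$ span $\mathfrak l$, and $\mathfrak g$ is small, using $a$ and $b$.

Suppose $b^2=0$. Then $[z,b]=[a,b^2]=0$. Put $w=[z,a]$ and $t=[w,a]$. As before, $[w,b]=0$. Hence $\mathfrak l_3=\mathbb F_2w$ and $\mathfrak l_4=\mathbb F_2t$, and $\sigma$ fixes $z,w,t$. If $w=0$, then $\mathfrak g$ is small, using $a$ and $z$. Assume $w\ne0$.

By (5), $\tilde b^2\in\gamma_3$, so
$$\tilde z^2[\tilde z,\tilde b]=[\tilde a,\tilde b^2]\in\gamma_4.$$
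The abelian group $\gamma_2/\gamma_4$ is therefore generated by $\tilde z$ and $\tilde w=[\tilde z,\tilde a]$. Since $\tilde a^4\in\gamma_2$, we can write $\tilde a^4\equiv\tilde z^i\tilde w^j\pmod{\gamma_4}$. Now $\tilde a^4\in Z_4$. So $z\neq0$ forces $i$ to be even, and then $w\ne0$ forces $j$ to be even. Consequently
$$a^4\in\mathbb F_2z^2+\mathbb F_2t.$$
In particular $\sigma$ fixes $a^4$, which gives
$$a^4=(a+b)^4=(a^2+z)^2=a^4+z^2+t.$$
So $t=z^2$ and $a^4\in\mathbb F_2z^2$. It follows that $[t,b]=0$ and $[t,a]=[b,a^4]=0$. Thus $a,b,z,w,z^2$ span $\mathfrak l$, and $\mathfrak g$ is small, using $z$ and $w$.

**Type $(2,2,2)$.** Choose a basis of $\mathfrak g_1$ with $\sigma a=a+b$, $\sigma b=b+c$ and $\sigma c=c$. Since $N^{\rm ab}$ is elementary, $\mathfrak g_2=\mathfrak l_2$. This space is a quotient of the three-dimensional space $\bigwedge^2\mathfrak g_1$, so it is killed by $(\sigma-1)^3=1+\sigma+\sigma^2+\sigma^3$. Hence
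$$0=a^2+(a+b)^2+(a+c)^2+(a+b+c)^2=[b,c].$$
So $\mathfrak g_2$ is spanned by $z=[a,b]$ and $w=[a,c]$, with $\sigma z=z+w$ and $\sigma w=w$.

Write $a^2=\alpha z+\beta w$. Applying $\sigma-1$ gives $b^2=z+\alpha w$, and applying it again gives $c^2=w$.

The element $w=c^2$ commutes with $b$ and $c$, and $[w,a]=[c,[c,a]]=[c,w]=0$. Then $z=b^2+\alpha w$ commutes with $b$ and $c$, and $[z,a]=[b,[b,a]]=[b,z]=0$. So $z,w$ are central and $a,b,c,z,w$ span $\mathfrak l$. The squares of $a,b,c$ lie in the span of the commuting elements $z,w$. Hence $\mathfrak g$ is small, using $z$ and $w$. ∎

**Corollary 3.3.** *If $\Gamma$ is cyclic and $|X_{\mathfrak q}|\le9$, then $G_{\mathfrak q}$ is finite.*

*Proof.* The Frattini quotient of $N_{\mathfrak q}$ is a cyclic $\mathbb F_p[\Gamma]$-module. Conjugation by a lift of a generator of $\Gamma$ therefore acts on it as a single unipotent Jordan block. Apply Theorem 3.1 and Lemma 3.2(b) to $N_{\mathfrak q}$. ∎

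## 4. Proof of Theorem A

Let $\sigma$ generate $\Gamma$. View $\mathbb Z_p[\Gamma]$ as a quotient of $R=\mathbb Z_p[[T]]$ by $T\mapsto\sigma-1$. Put $Y=R/(p,T^2)$. This is $Y_\chi$ for the character with $\chi(\sigma)=1$, and its field $K$ is $F_1(\mu_p)$.

Write $X_{\mathfrak q}\cong R/J_{\mathfrak q}$. This group is noncyclic exactly when $J_{\mathfrak q}\subseteq(p,T^2)$, and in that case $G_{\mathfrak q}$ is noncyclic too. By (1) and Proposition 2.3,
$$\mathfrak M'\subseteq P(Y)\subseteq\mathfrak M.\tag{6}$$

We will use the following observation twice. If $e=1$ and $A$ is $\mathbb F_p$ or $Y$, then every class inflated from $H^1(\operatorname{Gal}(F_1/F),A^*)$ lies in $\mathcal S$. Such a class is unramified, and the local cup product of two unramified classes is inflated from $H^2(\widehat{\mathbb Z},\mu_p)=0$. There is no condition at the infinite places.

**The density of $\mathfrak M$.** By (4), $\mathfrak M$ consists of the primes that split completely in $F_1K_{\mathbb F_p}$. If $e=1$, the observation gives $F_1\subseteq K_{\mathbb F_p}$. If $e>1$, the group $\operatorname{Gal}(K_{\mathbb F_p}/F(\mu_p))$ embeds equivariantly in a power of $\mu_p$. It then has no nonzero quotient with trivial $\mathcal G$-action, so $F_1\not\subseteq K_{\mathbb F_p}$. In both cases (4) gives
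$$D(\mathfrak M)=\frac1{ep^{u+1}}.\tag{7}$$

**Part (1).** Let $p$ be odd. The group $\mathcal H=Y\rtimes\operatorname{Gal}(F_1/F)$ is nonabelian of order $p^3$ and exponent $p$. If $\mathfrak q$ splits completely in $K_Y$, Proposition 2.2 gives a surjection $G_{\mathfrak q}\to\mathcal H$. Then $G_{\mathfrak q}$ is not powerful, and $\mathfrak q\in\mathfrak M$.

Conversely, suppose that $G=G_{\mathfrak q}$ is not powerful. It is generated by $\tau_{\mathfrak q}$ and a lift $\tilde\sigma$ of $\sigma$. As in [LL], the quotient $G/G^p\gamma_3(G)$ is nonabelian. It is therefore the free group of class two and exponent $p$ on these two generators, since that group has order $p^3$. So there is a homomorphism $G\to\mathcal H$ with
$$\tau_{\mathfrak q}\mapsto(1,\mathrm{id}),\qquad\tilde\sigma\mapsto(0,\sigma|_{F_1}).$$
Its first coordinate is a cocycle as in Proposition 2.2. Hence $\mathfrak q$ splits completely in $K_Y$.

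It remains to compute $[K_Y:F]$. Since $h\ge3$, the norm element $T^{h-1}$ of $\mathbb F_p[\Gamma]$ kills $Y$. Thus $|H^1(\Gamma,Y)|=|H^0(\Gamma,Y)|=p$.

If $e>1$, both $H^0(\Delta,Y^*)$ and $H^1(\Delta,Y^*)$ vanish, as in Lemma 2.4. If $e=1$, then $\Delta=\operatorname{Gal}(F_1/F)$ and $Y^*\cong Y$. Both groups then have order $p$, and $H^1(\Delta,Y^*)\subseteq\mathcal S$ by the observation. In either case $|\mathcal S_0|=p^\delta$, and (2) gives $|\mathcal S|=p^{2u+\delta}$. By Lemma 2.1,
$$[K_Y:F]=ep\cdot p^{2u}=ep^{2r+3}.$$
Chebotarev's theorem and (7) give the relative density $p^{-u}=p^{-r-1}$.

**Part (2).** Since $\Gamma$ is cyclic, $|H^1(\Gamma,A)|=|H^2(\Gamma,A)|$ and $|H^0(\Gamma,A)|=|A/TA|$. Proposition 2.3 and (7) give
$$\frac{\overline D(P(A))}{D(\mathfrak M)}\le ep\,\omega(A)\,|A/TA|\left(\frac p{|A|}\right)^u.\tag{8}$$
For $p=2$ and $A=Y$, the right side is $2^{-u}$ by Lemma 2.4. Together with (6), this proves (2) for $p=2$.

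For odd $p$, a powerful $G_{\mathfrak q}$ satisfies $\gamma_2\subseteq Z_3$, so $\mathfrak l_2=0$. As $d(G_{\mathfrak q})\le2$, its algebra $\mathfrak g$ is small, and $G_{\mathfrak q}$ is finite by Lemma 3.2. Thus (2) follows from (1).

**Part (3).** Put $n=3$ if $p=3$, and $n=4$ if $p=2$. Let $\mathfrak q\in\mathfrak M'$. By Corollary 3.3, $|X_{\mathfrak q}|\ge p^n$. So there is an ideal $J$ of $R$ with
$$J_{\mathfrak q}\subseteq J\subseteq(p,T^2),\qquad|R/J|=p^n.$$
The ring $A=R/J$ is a quotient of $\mathbb Z_p[\Gamma]$, and $\mathfrak q\in P(A)$. By (8) and Lemma 2.4,
$$\frac{\overline D(\mathfrak M')}{D(\mathfrak M)}\le p^{-(n-1)u}\sum_J|R/(J,T)|,\tag{9}$$
where the sum is over all ideals $J\subseteq(p,T^2)$ of index $p^n$ in $R$.

Let $\mathfrak m=(p,T)$. Suppose first that $J\not\subseteq\mathfrak m^2$. Then $p\in J+\mathfrak m^2$, so $T$ generates the maximal ideal of $R/J$. Expanding $p$ in powers of $T$ in this ring gives
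$$J=\Big(T^n,\ p-\sum_{2\le i<n}c_iT^i\Big),\qquad0\le c_i<p.$$
There are at most $p^{n-2}$ such ideals, and each contributes $p$ to the sum.

Now suppose that $J\subseteq\mathfrak m^2$, and note that $|R/\mathfrak m^2|=p^3$.

For $p=3$ we must have $J=\mathfrak m^2$, which contributes $9$. The sum in (9) is at most $9+9=18$, and $18\cdot9^{-u}=2\cdot3^{-2r}$.

For $p=2$, the ideal $J$ corresponds to one of the seven hyperplanes of $\mathfrak m^2/\mathfrak m^3$, a space with basis $4,2T,T^2$. The hyperplane spanned by $2T,T^2$ contributes $8$, and each of the other six contributes $4$. The sum is at most $8+8+24=40$, and $40\cdot8^{-u}=5\cdot2^{-3r}$. ∎

## 5. Proof of Theorem B

Let $\mathfrak q\in\mathfrak M'$. By (1), the cyclic $\mathbb F_p[\Gamma]$-module $X_{\mathfrak q}/pX_{\mathfrak q}$ has dimension at least two. It therefore has a two-dimensional quotient. This quotient is a cyclic module, so the action on it is nontrivial, and it is isomorphic to some $Y_\chi$. There are $(p^d-1)/(p-1)$ such modules, since proportional characters give isomorphic modules.

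Put
$$E_\chi=\ker\big(H^2(\Gamma,Y_\chi)\to H^2(\Gamma,\mathbb F_p)\big).$$
Suppose that also $\mathfrak q\in\mathfrak R$. The composite $X_{\mathfrak q}\to Y_\chi\to\mathbb F_p$ is determined by its value on $\tau_{\mathfrak q}$. Some character $G_{\mathfrak q}\to\mathbb F_p$ is nonzero on $\tau_{\mathfrak q}$, so the composite extends to $G_{\mathfrak q}$ and has zero transgression. Thus $\mathfrak q\in P(Y_\chi,E_\chi)$.

The sequence $0\to\mathbb F_p\to Y_\chi\to\mathbb F_p\to0$ gives the following exact sequence in $\Gamma$-cohomology:
$$0\to\mathbb F_p\to H^0(Y_\chi)\to\mathbb F_p\to H^1(\mathbb F_p)\to H^1(Y_\chi)\to H^1(\mathbb F_p)\to H^2(\mathbb F_p)\to E_\chi\to0.$$
Hence
$$\frac{|E_\chi|\,|H^0(\Gamma,Y_\chi)|}{|H^1(\Gamma,Y_\chi)|}=p^{2-2d+\rho}.$$
Proposition 2.3 and Lemma 2.4 give $\overline D(P(Y_\chi,E_\chi))\le e^{-1}p^{\rho-2d-2r-1}$. Summing over the modules $Y_\chi$ and using (4), we obtain
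$$\frac{\overline D(\mathfrak M'\cap\mathfrak R)}{D(\mathfrak R)}\le\frac{p^d-1}{p-1}\,p^{\rho-d-r-1+\delta}<p^{\rho-r}.$$

For the second bound, note that $|H^2(\Gamma,Y_\chi)|\le p^\rho|E_\chi|$. The same estimate then gives $\overline D(P(Y_\chi))\le e^{-1}p^{2(\rho-d-r)-1}$. The sets $P(Y_\chi)$ cover $\mathfrak M'$, so summing completes the proof. ∎

## 6. Proof of Theorem C

We use three standard results.

- **Shafarevich's bound** [NSW, 10.7.7]. Let $M$ be a number field of unit rank $r_M$, and $S$ a nonempty finite set of primes of norm $\equiv1\pmod p$. The Galois group $G$ of the maximal pro-$p$ extension of $M$ unramified outside $S$ satisfies $\rho(G)\le d(G)+r_M$.
- **The Golod–Shafarevich theorem.** A nontrivial finite $p$-group $G$ satisfies $\rho(G)>d(G)^2/4$.
- **Its weighted form** [E, §4]. Let $\mathcal F$ be the free pro-$p$ group on $s,t$, and let $0<x,y<1$. Give $s-1$ and $t-1$ the weights $x$ and $y$, and extend multiplicatively to monomials in $\mathbb F_p[[\mathcal F]]$. Let $W(g)$ be the largest weight of a monomial occurring in $g-1$. If $1-x-y+\sum_iW(g_i)<0$, then the pro-$p$ group $\langle s,t\mid g_1,\dots,g_k\rangle$ is infinite.

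The function $W$ is invariant under conjugation and inversion, and it satisfies
$$W(gg')\le\max(W(g),W(g')),\qquad W([g,g'])\le W(g)W(g'),\qquad W(g^p)\le W(g)^p.$$

Put $k=r+2$ and $m=\lceil4k\log(2k)\rceil$, where $\log$ is the natural logarithm. Let $j=h$ if $h<2m$, and $j=m$ otherwise. Take $A=\mathbb F_p[T]/(T^j)$, which is a quotient of $\mathbb Z_p[\Gamma]$.

Let $\mathfrak q$ split completely in $K_A$. Its norm is then $\equiv1\pmod p$. By Proposition 2.2 there is a surjection $G_{\mathfrak q}\to A\rtimes\Gamma$ that maps $N_{\mathfrak q}$ onto $A$. We claim that $G_{\mathfrak q}$ is infinite.

*Case $h<2m$.* This is the argument of [HM]. We have $d(N_{\mathfrak q})\ge h\ge4k$. The field $L$ has unit rank $hu-1$, so
$$\rho(N_{\mathfrak q})\le d(N_{\mathfrak q})+hu-1<k\,d(N_{\mathfrak q})\le d(N_{\mathfrak q})^2/4.$$
Thus $N_{\mathfrak q}$ is infinite.

*Case $h\ge2m$.* Both $G_{\mathfrak q}$ and $A\rtimes\Gamma$ have generator rank two. Choose a minimal presentation $\mathcal F\to G_{\mathfrak q}$ such that $s,t$ map to $(0,\sigma),(1,\mathrm{id})$ in $A\rtimes\Gamma$. By Shafarevich's bound, $k$ relators suffice.

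These relators lie in the kernel of $\mathcal F\to A\rtimes\Gamma$. That kernel is normally generated by
$$s^h,\qquad t^p,\qquad[t,s^{-i}ts^i]\quad(i\in\mathbb Z),\qquad[t,\underbrace{s,\dots,s}_m].$$
Take $x=\exp(-1/(4k))$ and $y=1/(2k)$. Then $x^m\le y$ and $x^h\le y^2$, so each displayed element has weight at most $y^2$. The same bound therefore holds for every relator. Since
$$1-x-y+ky^2<\frac1{4k}-\frac1{2k}+\frac1{4k}=0,$$
the group $G_{\mathfrak q}$ is infinite. This proves the claim.

It remains to bound $[K_A:F]$. The image of $\Delta\subseteq A^\times$ in $\mathbb F_p^\times$ has order $e$, so $|\Delta|\le ep^{j-1}$. Since $\Gamma$ is cyclic, $|H^1(\Gamma,A)|\le|H^0(\Gamma,A)|$. Since $\Delta$ generates the $\mathbb F_p$-algebra $A$, we have $|H^0(\Delta,A^*)|\le p$. Formula (2) now gives $|\mathcal S|\le p^{ju+1}$, and so $[K_A:F]\le ep^{jk}$.

By Chebotarev's theorem and (7),
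$$\underline D(\mathfrak M')/D(\mathfrak M)\ge p^{-(j-1)k}.$$
In both cases $j-1\le2(m-1)<8k\log(2k)$, which proves the theorem. ∎
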